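# Thermodynamics and Weak Cosmic Censorship in Nonlinear Electrodynamics Black Holes via Non-Spherical Charged Shell Absorption

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the junction conditions for a charged null shell falling into a $D$-dimensional AdS black hole of general nonlinear electrodynamics (NLED). The energy and charge of the shell are arbitrary functions of the angles, and no expansion is made in their size. For every NLED with non-negative energy density, the rest mass after capture is at least the extremal mass for the final charge. The inequality is strict unless the shell is spherical and reaches the horizon with zero energy. If the NLED also obeys the null energy condition, the area of the new apparent horizon lies between the areas of the initial and final black holes. These statements hold in the normal and extended phase spaces. Without the null energy condition, the second law can fail although censorship holds, and we find the exact criterion for shells with no dipole moment. In four dimensions, for convex Lagrangians and large charge, we extend the bound against overcharging to arbitrary matter, provided the ingoing light cone has no caustics.

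## I. Introduction

The weak cosmic censorship conjecture says that the singularities of gravitational collapse are hidden behind horizons. Wald tested it by trying to push an extremal black hole past extremality with a test particle, and found that the dangerous particles are not captured [1]. Hubeny noticed that a near-extremal black hole can apparently be overcharged, through effects of the same order as the neglected backreaction [2]. Sorce and Wald showed that including all second-order effects restores the conjecture for Kerr-Newman black holes [3].

Following Gwak [4], Wang, Wu and Yang studied particle absorption by the AdS black holes of a general NLED [5]. They obtained the first law and censorship in both phase spaces. They found that the second law holds in the normal phase space but can fail in the extended one. Their calculation is of first order in the particle's energy and charge. At a distance $\epsilon$ from extremality it drops a term of order $q\epsilon$ against one of order $\epsilon^2$, so Hubeny's regime $q\sim\epsilon$ is not covered. Hu, Ong and Page later traced the failure of the second law to the identification of the particle's energy with $d(M-PV)$ [6].

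Second-order tests have since been carried out for Born-Infeld and other NLED black holes [7–9]. A model-independent argument now reaches all orders near extremality, with the second law as an input [10]. A perturbative criterion based on trapped surfaces was given in [11]. For Born-Infeld black holes, the recent test-body analysis [12] is inconclusive when the charge is large compared with the distance from extremality. Exact results are familiar for spherical shells [2, 13]. Without symmetry, sharp Penrose inequalities have been announced for Maxwell charge with $\Lambda=0$ and for neutral data with $\Lambda<0$, both in four dimensions [14]. There is also a holographic argument for the charged AdS inequality [15]. We know of no exact non-spherical test for NLED black holes.

Our tool is Penrose's null shell construction [16], developed by Gibbons and Tod [17, 18]. On a light cone in flat space, its Penrose inequality follows from a Sobolev inequality on the sphere [18, 19]. Neutral shells in the Schwarzschild background and shear-free null hypersurfaces were treated in [20, 21]. We borrow the use of the Sobolev inequality from this literature. The new ingredients are the solution for an inhomogeneous charge in general NLED and a lower bound on its field energy. The two fit together when the size of a surface is measured by its thermodynamic volume.

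In this paper we extend [5] to shells of any energy, charge and angular profile, with full backreaction, in every dimension $D\geq4$. The main results are the entropy inequalities (21) and the censorship bound (26). As in [1, 5], censorship means that the static solution with the final conserved charges has a horizon. We use only the field equations along the shell, and we do not prove that the later evolution exists globally or settles down.

Section II collects the equations on a null hypersurface, and section III gives the black hole and shell solutions. Thermodynamics is treated in section IV and censorship in section V, where general matter is also considered. Section VI concludes. We use units with $G=\hbar=k_B=1$ and unit speed of light. We write $n=D-2$, $\omega$ for the volume of the unit sphere $S^n$, and $\langle\cdot\rangle$ for the average over it. The pressure is $P=-\Lambda/8\pi=n(n+1)/16\pi l^2$.

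## II. Null Cone Equations

### A. Expansion of a Cut

Let $\mathcal N$ be an ingoing null hypersurface with generators labelled by $x\in S^n$. Its future-directed tangent is $k=-\partial_r$, where $r$ is affine. On a cut $r=\text{const}$, let $\xi$ be the other null normal, with $g(k,\xi)=-1$. Let $\theta_k$ and $\theta$ be the expansions of $k$ and $\xi$, let $\zeta_A=g(\nabla_A\xi,k)$, and let $\mathcal R$ be the scalar curvature of the cut. The Einstein equations contain the cross-focusing equation [22]

$$
k(\theta)+\theta_k\theta=-\tfrac12\mathcal R+\operatorname{div}\zeta+|\zeta|^2+8\pi\left[T(k,\xi)-P\right].\tag{1}
$$

A general cut is a graph $r=R(x)$, with tangent vectors $e_A-(\partial_AR)k$. If $W$ is the gradient of $R$ on the graph, its outgoing null normal is $\xi-W-\frac12|W|^2k$. Taking the divergence along the graph gives

$$
\theta_R=\theta-2\zeta(W)-\operatorname{div}W-\tfrac12\theta_k|W|^2.\tag{2}
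$$

We call the cut weakly trapped if $\theta_R\leq0$, and marginal if $\theta_R=0$.

### B. Junction Conditions

Let $\mathcal N$ carry charged null dust, with surface stress tensor $\mu\,k\otimes k$ and surface current $\sigma k$. The induced metric and the pullback of the field strength $F$ are continuous across $\mathcal N$. Since there is no surface pressure or momentum density, $r$ is affine on both sides and $\zeta$ is continuous [23]. The remaining conditions are

$$
[\theta]=-8\pi\mu,\qquad[\mathcal D]=4\pi\sigma,\tag{3}
$$

where $\mathcal D$ is the component of the electric displacement normal to the cuts.

## III. $D$-dimensional NLED Black Hole and Shell Solutions

### A. Static Solution

The theory is

$$
\int d^Dx\sqrt{-g}\left[\frac{R_g-2\Lambda}{16\pi}+\frac{\mathcal L(s;a_i)}{4\pi}\right],\qquad s=-\tfrac14F_{\mu\nu}F^{\mu\nu},\tag{4}
$$

where $R_g$ is the spacetime scalar curvature and the $a_i$ are couplings. Its excitation tensor is $G_{\mu\nu}=\mathcal L_sF_{\mu\nu}$, and $4\pi T_{\mu\nu}=g_{\mu\nu}\mathcal L+\mathcal L_sF_{\mu\alpha}F_\nu{}^\alpha$. For a purely electric field $E$ we set

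$$
\mathcal D=\mathcal L_sE,\qquad \mathcal H(\mathcal D)=E\mathcal D-\mathcal L,\qquad E=\mathcal H'(\mathcal D).
$$

Throughout, $\mathcal H$ is smooth, even and non-negative on the real line, with $\mathcal H=\mathcal D^2/2+o(\mathcal D^2)$ for weak fields. For such a field the null energy condition (NEC) reads $E\mathcal D\geq0$. It says that $\mathcal H$ is non-decreasing in $|\mathcal D|$.

The NEC is automatic if $\mathcal L$ is single-valued and the static solution exists for all $r>0$. Indeed, $E(\mathcal D)$ is then continuous and injective, hence increasing. We also admit theories defined directly by $\mathcal H$, as many regular black hole models are [24]. These may violate the NEC.

The static solution of [5] is $ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2$, with

$$
f(r)=\frac{\mathcal M(r,Q)-M}{c\,r^{n-1}},\qquad \mathcal M(r,Q)=c\,r^{n-1}+PV(r)+U(r,Q).\tag{5}
$$

Here $c=n\omega/16\pi$, and

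$$
V(r)=\frac{\omega r^{n+1}}{n+1},\qquad U(r,Q)=\omega\int_r^\infty t^n\rho(t,Q)\,dt,\qquad \rho(r,Q)=\frac1{4\pi}\mathcal H\!\left(\frac{4\pi Q}{\omega r^n}\right).\tag{6}
$$

Thus $U$ is the field energy outside the radius $r$. The horizon $r_+$ is the largest root of $\mathcal M(r,Q)=M$, and the entropy is $S=\omega r_+^n/4$. The derivatives of $\mathcal M$ with respect to $S$, $Q$, $P$ and $a_i$ are the temperature $T$, the potential $\Phi=\int_r^\infty E\,dt$, the volume $V$ and the conjugates $\mathcal A_i$.

### B. A Bound on the Field Energy

Changing variables in (6) gives the scaling law

$$
U(wr,w^nQ)=w^{n+1}U(r,Q),\qquad w>0,\tag{7}
$$

which has also been used in the study of extremal NLED black holes [25]. Differentiating at $w=1$ gives

$$
U+\rho V=\frac{n}{n+1}\,Q\Phi.\tag{8}
$$

Since $V$ scales like $U$, for every $\lambda>0$ we have

$$
\inf_{r>0}\left[U(r,Q)+\lambda V(r)\right]=\psi(\lambda)\,|Q|^{(n+1)/n}\tag{9}
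$$

for some number $\psi(\lambda)$. This number is positive, because $U(r,1)$ is positive and non-increasing while $V$ is increasing. The right side of (9) is therefore strictly convex in $Q$, whether or not $\mathcal H$ is convex.

Now suppose that the NEC holds. Fix $r_*>0$ and $Q\neq0$, and take $\lambda=\rho(r_*,Q)$. The $r$-derivative of the bracket in (9) is $\omega r^n[\lambda-\rho(r,Q)]$. It is non-positive for $r<r_*$ and non-negative for $r>r_*$. The infimum is then attained at $r_*$:

$$
\psi(\lambda)\,|Q|^{(n+1)/n}=U(r_*,Q)+\lambda V(r_*).\tag{10}
$$

### C. Shell Solution

For $v<0$, take a static black hole with mass $M_0$, charge $Q_0$, horizon radius $r_0$, entropy $S_0$ and mass function $\mathcal M_0$. Place the shell on the cone $\mathcal N=\{v=0\}$. In the normal phase space, $P$ and the $a_i$ are the same on both sides. In the extended phase space they take new constant values behind the shell, which then also acts as a domain wall. Symbols without the subscript $0$ refer to the future side.

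By section II B, on the future side of $\mathcal N$ the cuts still have metric $r^2d\Omega^2$, with $\theta_k=-n/r$ and $\zeta=0$. Also $F(k,e_A)=F_{AB}=0$, and the same holds for $G$. (In a theory defined by $\mathcal H$, we include this last property in the ansatz.)

The components $F(\xi,e_A)$ need not vanish. However, they enter $s$ and $T(k,\xi)$ only multiplied by $F(k,e_A)$. It follows that

$$
s=E^2/2,\qquad T(k,k)=T(k,e_A)=0,\qquad 4\pi T(k,\xi)=\mathcal H(\mathcal D).
$$

The Raychaudhuri and momentum constraints on $\mathcal N$ are therefore satisfied. The Gauss constraint reduces to $\partial_r(r^n\mathcal D)=0$, so $\mathcal D=4\pi Q_x/\omega r^n$ for some function $Q_x$ on $S^n$.

Write $\theta=nf_x/2r$. Eqn. (1) becomes $\partial_r(c\,r^{n-1}f_x)=\partial_r\mathcal M(r,Q_x)$, so

$$
f_x(r)=\frac{\mathcal M(r,Q_x)-M_x}{c\,r^{n-1}}.\tag{11}
$$

The smooth functions $M_x$ and $Q_x$ are arbitrary. Eqn. (3) now gives $\omega r^n\sigma=Q_x-Q_0$ and

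$$
\varepsilon(r,x)\equiv\omega r^n\mu=M_x-\mathcal M(r,Q_x)-M_0+\mathcal M_0(r,Q_0).\tag{12}
$$

This is the exact energy carried along the generator $x$, including the effect of the shell's own field. Where it drops to zero, charged null dust turns back [26]. We therefore call the shell *captured* if $\varepsilon\geq0$ for all $r\geq r_0$ and all $x$. In particular,

$$
\varepsilon_H(x)\equiv\varepsilon(r_0,x)=M_x-\mathcal M(r_0,Q_x)\geq0.\tag{13}
$$

The quantity $\varepsilon_H$ replaces the radial momentum $|P^r(r_+)|$ of [5]. We call a captured shell *reversible* if $M_x$ and $Q_x$ are constant and $\varepsilon_H=0$.

Just after the shell enters, the boundary energy density is $M_x/\omega$, and the momentum density vanishes because $\zeta=0$. Regarding $x$ as a unit vector in $\mathbb R^{n+1}$, the only nonzero charges are

$$
\mathcal E=\langle M_x\rangle,\qquad \mathbf K=\langle M_x\,x\rangle,\qquad Q=\langle Q_x\rangle.\tag{14}
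$$

With reflecting boundary conditions, the AdS charges and $Q$ are conserved. The dipole $\mathbf K$ describes an undamped oscillation of the centre of mass. The mass to be compared with the static family is therefore the rest mass

$$
M=\sqrt{\mathcal E^2-|\mathbf K|^2},
$$

which we show below to be real. Since $M\leq\mathcal E$, this is a more demanding test than one based on the energy. By the *final black hole* we mean the solution (5) with parameters $(M,Q,P,a_i)$.

## IV. Thermodynamics via Charged Shell Absorption

We first locate the apparent horizon and derive a mass inequality. Neither step uses the NEC. Put $u=\ln R$, and let $\nabla$ refer to the unit sphere. Eqns. (2) and (11) give

$$
\theta_R=\frac{n}{2R}\left[f_x(R)-\frac2n\nabla^2u-\frac{n-2}{n}|\nabla u|^2\right].\tag{15}
$$

**Apparent horizon.** Set $z=u$ if $n=2$, and $z=R^{(n-2)/2}$ if $n>2$. The equation $\theta_R=0$ becomes $\nabla^2z=h(z,x)$, where $h$ is smooth and has the sign of $f_x(R)$. Weakly trapped cuts are subsolutions.

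For a captured shell, (13) makes $R=r_0$ a subsolution. Choose $r_\infty>r_0$ so that $f_x(r)>0$ for all $r\geq r_\infty$ and all $x$. Then $R=r_\infty$ is a supersolution. Evaluating (15) at a maximum of $R$ shows that every weakly trapped cut lies inside it.

Monotone iteration from the supersolution [27] produces a smooth maximal solution $R_{AH}\geq r_0$. This is the apparent horizon on $\mathcal N$, and we write $S_{AH}$ for a quarter of its area. By the strong maximum principle, $R_{AH}>r_0$ in every direction unless $\varepsilon_H\equiv0$.

**Mass inequality.** Take any weakly trapped cut and set $\eta_x=-(2c/n)R^n\theta_R\geq0$. The scalar curvature of $R^2d\Omega^2$ is

$$
\mathcal R=\frac{n(n-1)}{R^2}\left[1-\frac2n\nabla^2u-\frac{n-2}{n}|\nabla u|^2\right].
$$

Eqn. (15) can therefore be written as

$$
M_x=\eta_x+\frac{c\,R^{n+1}\mathcal R}{n(n-1)}+PV(R)+U(R,Q_x).\tag{16}
$$

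After an integration by parts, the curvature term averages to $c\langle R^{n-1}(1+|\nabla u|^2)\rangle$.

We now use the sharp Sobolev inequality on $S^n$ [28]. For $2<\nu\leq2n/(n-2)$, or any finite $\nu>2$ when $n=2$, it states that

$$
\langle|\phi|^\nu\rangle^{2/\nu}\leq\langle\phi^2\rangle+\frac{\nu-2}{n}\langle|\nabla\phi|^2\rangle.
$$

Take $\phi=R^{(n-1)/2}$ and $\nu=2(n+1)/(n-1)$, which lies in this range. Then

$$
R_V^{n-1}\leq\Big\langle R^{n-1}\Big(1+\frac{n-1}{n}|\nabla u|^2\Big)\Big\rangle,\qquad R_V\equiv\langle R^{n+1}\rangle^{1/(n+1)}.\tag{17}
$$

The volume radius $R_V$ satisfies $\langle V(R)\rangle=V(R_V)$. By Hölder's inequality it is at least the area radius $R_A=\langle R^n\rangle^{1/n}$. Averaging (16) now gives

$$
\mathcal E\geq c\,R_V^{n-1}+PV(R_V)+\langle U(R,Q_x)\rangle+\langle\eta_x\rangle+\frac cn\langle R^{n-1}|\nabla u|^2\rangle.\tag{18}
$$

To pass to the rest frame, take $|\boldsymbol\beta|<1$ and put $w(x)=(1-\boldsymbol\beta\cdot x)/\sqrt{1-\beta^2}$. The metric $w^{-2}d\Omega^2$ is again a unit round metric. Make the replacements

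$$
(d\Omega^2,\;R,\;Q_x,\;M_x,\;\eta_x)\to(w^{-2}d\Omega^2,\;wR,\;w^nQ_x,\;w^{n+1}M_x,\;w^{n+1}\eta_x).
$$

They leave the metric of the cut, and hence $\mathcal R$, unchanged. By (7) they preserve (16). They also preserve $Q$ and $R_A$, and they send $\mathcal E$ to $(\mathcal E-\boldsymbol\beta\cdot\mathbf K)/\sqrt{1-\beta^2}$.

By (18), this last expression is at least $cR_A^{n-1}>0$ for every $\boldsymbol\beta$. Hence $\mathcal E>|\mathbf K|$. Choosing $\boldsymbol\beta=\mathbf K/\mathcal E$ turns the left side of (18) into $M$.

Let $\langle\cdot\rangle_*$ denote averages of the rescaled quantities in this frame, and let $\bar R\geq R_A$ be the volume radius there. By (9), $U(R,Q_x)\geq\psi(\lambda)|Q_x|^{(n+1)/n}-\lambda V(R)$ on each generator. So for every $\lambda>0$,

$$
M\geq c\,\bar R^{n-1}+(P-\lambda)V(\bar R)+\psi(\lambda)|Q|^{(n+1)/n}+\mathcal G_\lambda,\tag{19}
$$

where

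$$
\mathcal G_\lambda=\langle\eta_x\rangle_*+\frac cn\langle R^{n-1}|\nabla\ln R|^2\rangle_*+\psi(\lambda)\left[\langle|Q_x|^{(n+1)/n}\rangle_*-|Q|^{(n+1)/n}\right].
$$

All three terms are non-negative, the last by Jensen's inequality.

For a captured shell we may use the cut $R=r_0$, on which $\eta_x=\varepsilon_H$. The first term vanishes only if $\varepsilon_H\equiv0$. The second vanishes only if $w$ is constant, that is, if $\mathbf K=0$. The third then vanishes only if $Q_x$ is constant. So on this cut $\mathcal G_\lambda>0$ unless the shell is reversible.

### A. Normal Phase Space

Assume the NEC. For $Q\neq0$, choose $\lambda=\rho(\bar R,Q)$ in (19) and use (10). We obtain

$$
M\geq\mathcal M(\bar R,Q)+\mathcal G_\lambda.\tag{20}
$$

For $Q=0$ the same bound follows directly from the rest-frame form of (18). The last term of $\mathcal G_\lambda$ is then replaced by $\langle U\rangle_*$, which vanishes only if $Q_x\equiv0$.

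Eqn. (20) says that $f(\bar R)\leq0$ for the final black hole, so $r_+\geq\bar R\geq R_A$. This is the Penrose inequality for every weakly trapped cut of $\mathcal N$, in the stronger form in which volume replaces area. We apply it to $R_{AH}$ and to the cut $R=r_0$.

**Second law.** *If the NLED obeys the NEC, every captured shell satisfies*

$$
S_0\leq S_{AH}\leq S,\tag{21}
$$

*and $S>S_0$ unless the shell is reversible.*

There is also an exact first law. Average (13), and use $M-\mathcal M(r_0,Q)=\int_{S_0}^ST\,dS$, with the integral taken at the final values of the other variables. This gives

$$
\int_{S_0}^{S}T\,dS=\langle\varepsilon_H\rangle+\left[\langle U(r_0,Q_x)\rangle-U(r_0,Q)\right]-(\mathcal E-M).\tag{22}
$$

The bracket is the field energy stored in the uneven distribution of charge. The last term is the energy of the centre-of-mass motion. Both are of second order in the strength of the shell. At first order we recover $T\,dS=\langle\varepsilon_H\rangle=dM-\Phi\,dQ$, as in [5].

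The test-particle capture condition is sharpened as well. For $Q_0\neq0$, eqns. (8)–(10) with $r_*=r_0$ turn (13) into

$$
\mathcal E-M_0\geq\frac{n}{n+1}\,Q_0\Phi_0\left[\Big\langle\Big|\frac{Q_x}{Q_0}\Big|^{(n+1)/n}\Big\rangle-1\right].\tag{23}
$$

With $q_x=Q_x-Q_0$, the right side expands as $\Phi_0\langle q_x\rangle+\Phi_0\langle q_x^2\rangle/2nQ_0+\cdots$. The second term is a lower bound on the self-energy that involves the model only through $\Phi_0$. It grows as the charge is concentrated into a narrow beam.

### B. Extended Phase Space

Eqns. (15)–(22) involve only the future side of $\mathcal N$ and the condition (13). They therefore hold unchanged when $P$ and the $a_i$ jump across the shell. In particular, the entropy does not decrease for any change of these parameters that a captured shell can produce.

Linearizing (13) gives

$$
T\,dS=\langle\varepsilon_H\rangle=dM-\Phi\,dQ-V\,dP-\sum_i\mathcal A_i\,da_i.\tag{24}
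$$

Here the energy delivered to the horizon follows from the Einstein equations, so no rule for it has to be postulated. The result differs from the rule used in [4, 5], and it supports the conclusion of [6] at finite amplitude.

### C. Theories without the NEC

We return to the normal phase space and consider shells with $\mathbf K=0$, so that $M=\mathcal E$. By (7), $\Phi(wr,w^nQ)=w\Phi(r,Q)$. Differentiating gives

$$
nQ\,\partial_Q^2U=\Phi+rE.\tag{25}
$$

*The inequality $S\geq S_0$ holds for all black holes and all captured shells with $\mathbf K=0$ if and only if $\Phi+rE\geq0$ for all $r,Q>0$.*

If the condition holds, $U$ is convex in $Q$. Then (13) gives $M\geq\langle\mathcal M(r_0,Q_x)\rangle\geq\mathcal M(r_0,Q)$, so $r_+\geq r_0$.

Conversely, suppose that it fails. The quantity $(\Phi+rE)/r$ depends only on $\mathcal D$, so it is negative at some $\mathcal D_1>0$. Start from a Schwarzschild-AdS black hole of radius $r_0$ and put $Q=\omega r_0^n\mathcal D_1/4\pi$. Let $Q_x$ be a small non-constant perturbation of $Q$, even under $x\to-x$ and with mean $Q$. Set $M_x=\mathcal M(r_0,Q_x)$.

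Then $\mathbf K=0$ and $\varepsilon=U(r_0,Q_x)-U(r,Q_x)\geq0$, so the shell is captured. Local concavity of $U$ gives $M<\mathcal M(r_0,Q)$. Moreover,

$$
\partial_r\mathcal M=\omega r^{n-2}\left[\frac{n(n-1)}{16\pi}+r^2(P-\rho)\right].
$$

For $r\geq r_0$, the term $r^2\rho$ is at most $r_0^2$ times a constant that depends only on $\mathcal D_1$. For small $r_0$, therefore, $\mathcal M$ is increasing on $r\geq r_0$, and $f$ has no root there. A smaller root exists by section V A, so $S<S_0$.

An example is $\mathcal H=\frac12\mathcal D^2/[1+(\mathcal D/b)^{14}]$. At $\mathcal D=b$ one has $E=-5b/4$. Since $\mathcal H\leq\mathcal D^2/2$, eqn. (8) bounds $\Phi$ by its Maxwell value $rb/(n-1)$. Hence $\Phi+rE<0$. A spherical shell always gives $M\geq\mathcal M(r_0,Q)$, so it cannot detect this failure.

## V. Weak Cosmic Censorship Conjecture

Define $M_{\rm ext}(Q)=\inf_{r>0}\mathcal M(r,Q)$. The static solution has a horizon if $M>M_{\rm ext}$ and none if $M<M_{\rm ext}$. When the infimum is attained, it is the mass of an extremal black hole. It may also be approached as $r\to0$, as happens for small Born-Infeld charges. We make no assumption about the number of horizons or of minima of $f$.

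### A. Normal and Extended Phase Spaces

Here we assume $\mathcal H\geq0$ but not the NEC. In (19) choose

$$
\lambda=P+\frac{n(n-1)}{16\pi\bar R^2}.
$$

The first two terms then combine into $B=2c\bar R^{n-1}/(n+1)>0$. By (9),

$$
M-\mathcal G_\lambda\geq\inf_{r>0}Y(r),\qquad Y(r)=B+\lambda V(r)+U(r,Q).
$$

As a function of $V$, the term $c\,r^{n-1}$ is concave, and $B+(\lambda-P)V$ is its tangent line at $r=\bar R$. Hence

$$
Y(r)-\mathcal M(r,Q)=B+(\lambda-P)V(r)-c\,r^{n-1}\geq0,
$$

and this difference tends to $B>0$ as $r\to0$.

Since $Y\to\infty$ at large $r$, its infimum is either attained or approached along a sequence $r\to0$. In the first case, $\mathcal M\leq M-\mathcal G_\lambda$ at the minimizer. In the second, the same inequality holds far enough along the sequence, because $B>0$. Either way, $f$ is non-positive at some positive radius. Applying this to the cut $R=r_0$ gives the following result.

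**Censorship.** *In every dimension $D\geq4$, for every NLED with $\mathcal H\geq0$ and in either phase space, the final solution produced by a captured shell has a horizon, and*

$$
M\geq M_{\rm ext}(Q)+\mathcal G_\lambda.\tag{26}
$$

*In particular, $M>M_{\rm ext}(Q)$ unless the shell is reversible.*

The initial black hole may be extremal, near extremal or far from extremality. The argument needs only one weakly trapped cut. So (26) also covers a shell that forms a horizon outside $r_0$ before any part of it turns back.

The bound $M\geq M_{\rm ext}$ is sharp. Let $r_0$ minimize $\mathcal M(\cdot,Q)$, and start from the Schwarzschild-AdS black hole of that radius. The spherical shell with $Q_x=Q$ and $M_x=\mathcal M(r_0,Q)$ is captured and gives equality.

The result also applies to the theories of section IV C in which the entropy can decrease. It is therefore not a consequence of the second law.

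### B. General Matter in Four Dimensions

For $D=4$ and large charge, the shell can be replaced by arbitrary matter. We adapt the monotonicity argument of Ludvigsen, Vickers and Bergqvist [29] (see also [30]) to include $\Lambda$ and NLED. We work in the normal phase space and assume the following.

1. The Lagrangian $\mathcal L(s,p)$, with $p=\mathbf E\cdot\mathbf B$, is convex and has $\mathcal L_s>0$. It also satisfies $\mathcal L\big(\frac12(e^2-b^2),eb\big)\leq\mathcal L(\frac12e^2,0)$ for all admissible $e$ and $b$.
2. The ingoing null hypersurface $\mathcal N$ from a constant-time cut of the boundary is smooth down to a weakly trapped cut $\Sigma$.
3. No charge crosses $\mathcal N$ outside $\Sigma$, and any other matter there obeys the dominant energy condition.
4. Near infinity the metric has the standard AdS form (27) below [31].

Condition 1 holds for every increasing convex $\mathcal L(s)$. It also holds for the Born-Infeld Lagrangian $(1-\sqrt{1-2as-a^2p^2})/a$, whose radicand at the stated arguments is $(1-ae^2)(1+ab^2)$. The asymptotic form is

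$$
ds^2=-f\,dv^2+2\,dv\,dr+\gamma_{AB}(dx^A-b^Adv)(dx^B-b^Bdv),\tag{27}
$$

where

$$
f=\frac{r^2}{l^2}+1-\frac{2M_x}{r}+o(r^{-1}),\qquad \gamma_{AB}=r^2\Omega_{AB}+O(r^{-1}),
$$

$$
\sqrt{\det\gamma/\det\Omega}=r^2+O(r^{-2}),\qquad b^A=O(r^{-3}).
$$

These expansions may be differentiated. The total energy is $\mathcal E=\langle M_x\rangle$.

Conditions 2 and 3 describe absorption in the usual sense [3]. By the Raychaudhuri equation, the outgoing null hypersurface that continues the initial horizon has non-positive expansion while it is smooth. Once all the charge has crossed it, its intersection with a later smooth cone $\mathcal N$ serves as $\Sigma$.

**Field energy.** Let $E_\perp$ and $B_\perp$ be the field components normal to a cut. Then $\mathcal D=\mathcal L_sE_\perp+\mathcal L_pB_\perp$, and the NLED stress tensor satisfies

$$
4\pi T(k,\xi)=\tfrac12\mathcal L_s(E_\perp^2+B_\perp^2)+s\mathcal L_s+p\mathcal L_p-\mathcal L.
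$$

By convexity, the last three terms are at least $s_1\mathcal L_s+p_1\mathcal L_p-\mathcal L(s_1,p_1)$ for any $(s_1,p_1)$. Take $s_1=(e^2-B_\perp^2)/2$ and $p_1=eB_\perp$, and use $E_\perp^2+e^2\geq2eE_\perp$. Condition 1 then gives

$$
4\pi T(k,\xi)\geq\sup_e\left[e\mathcal D-\mathcal L(\tfrac12e^2,0)\right]=\mathcal H(\mathcal D).\tag{28}
$$

Other matter only increases the left side. As a Legendre transform, $\mathcal H$ is convex. Since also $\mathcal H(0)=0$, the function $y\mathcal H(Q/y)$ is non-increasing in $y>0$.

**Area.** Let $\Sigma$ be the graph $r=R(x)$. Let $\Sigma_t$ be the graph of $R_t=R+t$, and let $A(t)$ be its area. By the Raychaudhuri equation, $(\det\gamma/\det\Omega)^{1/4}$ is concave in $r$. It differs from $r$ by a term that vanishes at infinity, so it never exceeds $r$. With $R_1=\langle R\rangle$ and $R_2=\langle R^2\rangle^{1/2}$, we find

$$
R>0,\qquad R_2\geq R_A,\qquad A(t)\leq4\pi\langle R_t^2\rangle\leq4\pi(R_2+t)^2,\tag{29}
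$$

where $4\pi R_A^2$ is the area of $\Sigma$. The flux of $\mathcal D$ through each $\Sigma_t$ is $4\pi Q$. So (28), (29) and Jensen's inequality give

$$
\int_{\Sigma_t}T(k,\xi)\,dA\geq(R_2+t)^2\,\mathcal H\!\left(\frac{Q}{(R_2+t)^2}\right).
$$

The integral of the right side over $t\geq0$ is $U(R_2,Q)$.

**Mass.** Define $I(t)=\frac1{8\pi}\int_{\Sigma_t}\theta\,dA$, where $\theta$ is the outgoing expansion of $\Sigma_t$. Then $I(0)\leq0$. Apply (1) to this foliation and use the Gauss-Bonnet theorem:

$$
\frac{dI}{dt}\leq\frac12+PA(t)-\int_{\Sigma_t}T(k,\xi)\,dA.\tag{30}
$$

For the metric (27), the cuts $r=\text{const}$ have expansion $f/r+O(r^{-3})$ and $\zeta_A=O(r^{-2})$. In (2), the divergence integrates to zero and the other corrections are $O(r^{-3})$. Hence

$$
I(t)=\Big\langle\frac{R_t}{2}+\frac{R_t^3}{2l^2}\Big\rangle-\mathcal E+o(1).
$$

The $t$-derivative of the average is $\frac12+4\pi P\langle R_t^2\rangle$, which is at least $\frac12+PA(t)$ by (29). We integrate (30) and use $\langle R\rangle\langle R^3\rangle\geq\langle R^2\rangle^2$ to obtain

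$$
\mathcal E\geq\frac{R_1}{2}+\frac{R_2^4}{2l^2R_1}+U(R_2,Q).\tag{31}
$$

The sum of the first two terms decreases in $R_1$ for $R_1\leq R_2^2/l$, and we know that $R_1\leq R_2$. If $R_2\geq l$, it follows that $\mathcal E\geq\mathcal M(R_2,Q)$.

If $R_2<l$, the same sum is at least $R_2^2/l$. For $r\leq l$,

$$
\frac{d}{dr}\left[\frac{r^2}{l}+U(r,Q)\right]=\frac{2r}{l}-r^2\mathcal H\!\left(\frac{Q}{r^2}\right)\leq2-l^2\mathcal H\!\left(\frac{Q}{l^2}\right).
$$

When the right side is non-positive, we get $\mathcal E\geq l+U(l,Q)=\mathcal M(l,Q)$. The two cases combine as follows.

**General matter.** *Under conditions 1–4, if $R_A\geq l$ or $\mathcal H(Q/l^2)\geq2/l^2$, then*

$$
\mathcal E\geq\mathcal M\big(\max\{R_2,l\},Q\big)\geq M_{\rm ext}(Q).\tag{32}
$$

*The static solution with mass $\mathcal E$ and charge $Q$ therefore has a horizon of area at least that of $\Sigma$.*

For Maxwell theory the charge condition is $|Q|\geq2l$. No symmetry, smallness or relaxation to a stationary state is assumed. Eqn. (32) concerns overcharging only, since it does not include the angular momentum that general matter may carry.

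## VI. Conclusion

We replaced the test particle of [5] by a self-gravitating charged null shell of arbitrary angular profile, and solved the constraints along it exactly. The scaling of the field energy and the Sobolev inequality then led to the single bound (19). One choice of its parameter $\lambda$ gives the second law, and another gives censorship. Table I lists the results.

| | Hypothesis on the NLED | Result |
|---|---|---|
| 1st law | $\mathcal H\geq0$ | Exact form (22), in both phase spaces. |
| 2nd law | NEC | $S_0\leq S_{AH}\leq S$, in both phase spaces. |
| 2nd law, $\mathbf K=0$ | $\mathcal H\geq0$ | Holds in the normal phase space if and only if $\Phi+rE\geq0$. |
| Censorship | $\mathcal H\geq0$ | Holds in both phase spaces. Only a reversible shell can reach $M_{\rm ext}$. |
| Censorship, general matter | Condition 1 of section V B | No overcharging for $D=4$ and $\mathcal H(Q/l^2)\geq2/l^2$, under conditions 2–4. |

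*Table I. Results for AdS black holes in NLED. The first four rows concern captured null shells in any dimension $D\geq4$.*

Compared with [5], the results include the self-energy, the recoil of the black hole and Hubeny's regime, and the extended phase space no longer conflicts with the second law. Compared with [7–11], they hold at finite amplitude and do not take the second law as an input. The perturbative methods still cover more general matter for small black holes and for $D>4$. Whether (32) extends to those cases, and how angular momentum should enter it, remain open.
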